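\documentclass[11pt]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Rainbow cliques and the Kruskal--Katona bound]{Rainbow cliques in edge-colored hypergraphs and the sharpness of the Kruskal--Katona bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose every edge of a simple $(d-1)$-uniform hypergraph receives one of $d$ colors. If there are $e_i$ edges of color $i$, then the number $K$ of rainbow $d$-cliques satisfies $K^{d-1}\leq \kappa_d\, e_1\cdots e_d$ for some smallest constant $\kappa_d$. Chao and Yu asked for the value of this constant, and showed that it lies between $2^{d-1}/d$ and $d!$. We prove that $\kappa_d=d!\,e^{-o(d)}$, so that $\kappa_d^{1/d}\sim d/e$. Moreover, for large $d$, an edge-colored hypergraph can have a $1-o(1)$ fraction of the number of cliques allowed by the uncolored Kruskal--Katona theorem as rainbow cliques. The main step is a coloring of the subsets of a $v$-element set with $(1+o(1))\rho v$ colors, under which the one-element deletions of almost every subset of density $\rho$ receive pairwise distinct colors.
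\end{abstract}

\maketitle

\section{Introduction and overview}\label{sec:intro}
A basic problem in extremal combinatorics is to bound the number of cliques in a hypergraph with a given number of edges. Let $H$ be a $(d-1)$-uniform hypergraph, and call a $d$-set of vertices a {\it clique} if all of its $(d-1)$-subsets are edges. The theorem of Kruskal~\cite{Kruskal} and Katona~\cite{Katona}, in the form given by Lov\'asz~\cite[Problem 13.31]{Lovasz}, implies that if $H$ has $L$ edges and $K$ cliques, then
\begin{equation}\label{eq:KK}
K^{d-1}\leq d!\,(L/d)^d.
\end{equation}
Large complete hypergraphs show that the factor $d!$ is best possible. This factor disappears if the {\it vertices} are colored with $d$ colors and we count only the cliques that use every color. That follows from the Loomis--Whitney inequality~\cite{LW}, and the exact result is due to Frankl, F\"uredi and Kalai~\cite{FFK}.

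Much less is known when the colors are placed on the {\it edges}. This version arose in the work of Yu and Zhao~\cite[Sec.~3]{YZ} on the multijoints problem in incidence geometry, where it describes the configurations cut out by generic hyperplanes, and they raised the problem of finding the optimal constant. Chao and Yu~\cite[Sec.~3.2]{CY} posed it in the following form.

\begin{definition}
Let $d\geq 2$, and let $H$ be a finite simple $(d-1)$-uniform hypergraph in which each edge has exactly one of the colors $1,\dots,d$, and each color occurs. Write $e_i(H)$ for the number of edges of color $i$. A clique is {\it rainbow} if its $d$ edges have distinct colors, and $K(H)$ denotes the number of rainbow cliques. Set
\[
\kappa_d:=\sup_H \frac{K(H)^{d-1}}{e_1(H)\cdots e_d(H)}.
\]
\end{definition}

Chao and Yu proved by an entropy argument that $\kappa_3=2$; see~\cite{BBGL} for further work on this case. They also showed that $\kappa_4\geq 3$. For general $d$, they used one-factorizations of complete graphs to get $\kappa_d\geq 2^d/(d+1)$ when $d$ is odd and $\kappa_d\geq 2^{d-1}/d$ when $d$ is even, and they deduced from the multijoints bound of Yu and Zhao~\cite[Thm.~3.2]{YZ} that
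\begin{equation}\label{eq:upper}
\kappa_d\leq d!.
\end{equation}
As far as we know, these are the best published bounds. They leave open whether $\kappa_d^{1/d}$ is bounded, as it is for vertex colorings, or grows linearly, as it does without colors. Our main result answers this and identifies the leading constant.

\begin{theorem}\label{thm:main}
We have $\kappa_d=d!\,e^{-o(d)}$ as $d\to\infty$. Equivalently, $\kappa_d^{1/d}/d\to 1/e$.
\end{theorem}

The number of rainbow cliques is governed by the $(d-1)$-st root of $\kappa_d$, so the error $e^{-o(d)}$ affects it only by a factor $1+o(1)$. In fact, the proof shows that requiring cliques to be rainbow costs asymptotically nothing in \eqref{eq:KK}.

\begin{corollary}\label{cor:KK}
For every $\varepsilon>0$ there is a $d_0$ with the following property. If $d\geq d_0$ and $L$ is sufficiently large in terms of $d$ and $\varepsilon$, then there is an edge-colored simple $(d-1)$-uniform hypergraph $H$ such that $e_1(H)=\dots=e_d(H)\leq L/d$ and
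\[
K(H)\geq(1-\varepsilon)\big(d!\,(L/d)^d\big)^{1/(d-1)}.
\]
\end{corollary}

Both statements come from a coloring theorem for the Boolean lattice. We write $T-w$ for $T\setminus\{w\}$. Given a coloring $c$ of sets, we say a set $T$ is {\it $c$-rainbow} if the colors $c(T-w)$, $w\in T$, are pairwise distinct. A {\it $\rho$-random subset} of a finite set contains each element independently with probability $\rho$. A $\rho$-random subset of a $v$-set has about $\rho v$ elements, so about $\rho v$ colors are needed to make it $c$-rainbow. Our second result says that this many colors are asymptotically enough.

\begin{theorem}\label{thm:coloring}
Let $\rho,\lambda,\varepsilon\in(0,1)$, and let $V$ be a set of sufficiently large finite size $v$. Then there is a coloring $c$ of the subsets of $V$ with at most $\rho v/\lambda$ colors, such that a $\rho$-random subset of $V$ is $c$-rainbow with probability at least $1-\varepsilon$.
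\end{theorem}

For $\lambda=\rho$, one can use the coloring of Graham and Sloane~\cite{GS}: identify $V$ with $\mathbb{Z}/v\mathbb{Z}$ and color each set by the sum of its elements. Starting there, we repeatedly replace $\lambda$ by a number close to $\lambda(2-\lambda)$. Each step pairs up the parts of a partition of $V$ by means of Preparata codes, and then uses a hypergraph matching theorem to let each part borrow the colors that its partner leaves unused.

Here is the plan of the paper. Section~\ref{sec:families} sets up notation and derives Theorem~\ref{thm:main} and Corollary~\ref{cor:KK} from Theorem~\ref{thm:coloring}. The pairing is constructed in Section~\ref{sec:slots}. Section~\ref{sec:coloring} proves Theorem~\ref{thm:coloring}, except for a recoloring statement (Proposition~\ref{prop:recolor}) that we treat in Section~\ref{sec:recolor}. Some comments and open questions are collected in Section~\ref{sec:remarks}.

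\section{Rainbow families}\label{sec:families}
We write $[k]:=\{1,\dots,k\}$, and all logarithms are natural. For $k\geq 1$, a {\it $k$-family} is a finite non-empty collection $\cF$ of $k$-sets. Its {\it shadow} is $\partial\cF:=\{T-w: w\in T\in\cF\}$. We say $\cF$ is {\it $N$-rainbow} if there is a map $c:\partial\cF\to[N]$ for which every member of $\cF$ is $c$-rainbow. Define
\[
D(\cF):=\frac{k|\cF|}{|\partial\cF|},\qquad
r(\cF):=\frac{D(\cF)^k}{|\cF|}=\frac{|\cF|^{k-1}}{(|\partial\cF|/k)^k},
\]
and let $r_d$ be the supremum of $r(\cF)$ over all $d$-rainbow $d$-families $\cF$. A family with one member shows that $r_d\geq1$, and clearly $r_1=1$.

\begin{lemma}\label{lem:compare}
If $d\geq 2$, then $r_d\leq\kappa_d\leq d!$.
\end{lemma}

\begin{proof}
Let $\cF$ be a $d$-rainbow $d$-family, and let $H$ be $\partial\cF$ with the corresponding coloring. Then $K(H)\geq|\cF|$, while $e_1(H)\cdots e_d(H)\leq(|\partial\cF|/d)^d$ by the AM--GM inequality. This gives the first inequality, and the second is \eqref{eq:upper}.
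\end{proof}

For a positive integer $t$, the {\it blow-up} $\cF(t)$ of a $k$-family $\cF$ consists of the sets $\{(w,i_w):w\in T\}$, where $T\in\cF$ and each $i_w\in[t]$. We have $|\cF(t)|=t^k|\cF|$ and $|\partial(\cF(t))|=t^{k-1}|\partial\cF|$, hence
\begin{equation}\label{eq:blowup}
D(\cF(t))=tD(\cF),\qquad r(\cF(t))=r(\cF).
\end{equation}
If $\cF$ is $N$-rainbow, then so is $\cF(t)$, by ignoring second coordinates.

The next lemma lets us fill in the colors that a set misses. For $k=d-1$, it is close to the coning construction used in \cite{CY} to show that $\kappa_d$ is non-decreasing. A recursion to smaller uniformity also appears in Pikhurko's construction of Tur\'an systems~\cite{Pikhurko}.

\begin{lemma}\label{lem:completion}
If $1\leq k<d$ and $\cF$ is a $d$-rainbow $k$-family, then $r_d\geq r(\cF)\,r_{d-k}$.
\end{lemma}

\begin{proof}
Let $\cG$ be any $(d-k)$-rainbow $(d-k)$-family, on a ground set disjoint from that of $\cF$. The numbers $D(\cF)$ and $D(\cG)$ are positive rationals, so by \eqref{eq:blowup} we may assume that they have a common value $D$. Let $c:\partial\cF\to[d]$ and $c':\partial\cG\to[d-k]$ be the associated colorings, and put $\cH:=\{S\cup T:S\in\cF,\ T\in\cG\}$.

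Each $S\in\cF$ misses exactly $d-k$ colors. Fix a bijection $\mu_S$ from $[d-k]$ to $[d]\setminus\{c(S-w):w\in S\}$. The shadow of $\cH$ is the disjoint union of two collections: the sets $S'\cup T$ with $S'\in\partial\cF$ and $T\in\cG$, and the sets $S\cup T'$ with $S\in\cF$ and $T'\in\partial\cG$. Give $S'\cup T$ the color $c(S')$, and give $S\cup T'$ the color $\mu_S(c'(T'))$. This shows that $\cH$ is $d$-rainbow. Furthermore,
\[
|\partial\cH|=|\partial\cF||\cG|+|\cF||\partial\cG|=\frac{d|\cH|}{D},
\]
so $D(\cH)=D$ and $r(\cH)=r(\cF)r(\cG)$. Now take the supremum over $\cG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:coloring}]
Put $a_d:=\log(d!/r_d)\geq0$. By Lemma~\ref{lem:compare}, it is enough to show that $a_d=o(d)$.

Fix $\varepsilon\in(0,1/4)$, let $d$ be large, and set $v:=\lfloor(1-\varepsilon)d/\varepsilon\rfloor$. Theorem~\ref{thm:coloring}, with $\rho=\varepsilon$ and $\lambda=1-\varepsilon$, gives a coloring $c$ of the subsets of $[v]$ with at most $d$ colors, such that an $\varepsilon$-random subset $T$ is $c$-rainbow with probability at least $1-\varepsilon$. By Chebyshev's inequality, $(1-2\varepsilon)d\leq|T|<d$ with probability $1-o(1)$. Conditioned on its size, $T$ is uniformly distributed. Hence there is an integer $k$ with $(1-2\varepsilon)d\leq k<d$ for which the family $\cF$ of $c$-rainbow $k$-subsets of $[v]$ has at least $(1-2\varepsilon)\binom vk$ members.

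Since $|\partial\cF|\leq\binom v{k-1}$ and $k\leq2\varepsilon v$, we have
\[
D(\cF)\geq(1-2\varepsilon)(v-k+1)\geq(1-2\varepsilon)^2v.
\]
As $|\cF|\leq v^k/k!$, it follows that $r(\cF)\geq k!\,(1-2\varepsilon)^{2d}$. Lemma~\ref{lem:completion} now yields
\[
a_d\leq a_{d-k}+\log\binom dk-2d\log(1-2\varepsilon)\leq a_{d-k}+\beta d,
\]
where $\beta:=-2\varepsilon\log(2\varepsilon)-(3-2\varepsilon)\log(1-2\varepsilon)$, by the entropy bound on binomial coefficients.

This holds for all $d$ larger than some $d_1=d_1(\varepsilon)$, and $1\leq d-k\leq d/2$. By induction, $a_d\leq2\beta d+\max_{i\leq d_1}a_i$ for every $d$. Thus $\limsup a_d/d\leq2\beta$, and $\beta\to0$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KK}]
Choose a $d$-rainbow $d$-family $\cF$ with $r(\cF)\geq r_d/2$. Let $H_t$ be the vertex-disjoint union of $d$ copies of $\partial(\cF(t))$, where the colors in the $i$-th copy are shifted cyclically by $i$. Each color appears on exactly $C_t:=t^{d-1}|\partial\cF|$ edges, and
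\[
K(H_t)^{d-1}\geq\big(d\,t^d|\cF|\big)^{d-1}=\frac{r(\cF)}{d}\,C_t^{\,d}.
\]
Take the largest $t$ with $C_t\leq L/d$. For fixed $d$, we have $C_t\sim L/d$ as $L\to\infty$. The previous proof shows that $(r_d/(2d\cdot d!))^{1/(d-1)}\to1$ as $d\to\infty$, and the claim follows.
\end{proof}

\section{Columns, classes and slots}\label{sec:slots}
In this section we build the first component of our colors, called the slot. It will separate the sets $T-w$ and $T-w'$ whenever $w$ and $w'$ lie in different parts of a fixed partition.

Let $s$ be an odd positive integer, let $\F$ be the field with $2^s$ elements, and consider the additive group $A:=\F\times\F_2$ of order $n:=2^{s+1}$. We write its elements as $a=(x_a,i_a)$, and we put $A^*:=A\setminus\{0\}$. Define
\[
G:=\F_2^{A^*},\qquad J:=A\times G,\qquad \Sigma:=\F\times\F_2^{A}.
\]
The elements of $\Sigma$ are called {\it slots}. It is essential that $J$ and $\Sigma$ have the same size, namely $m:=n2^{n-1}$. For a slot $h=(x,\gamma)$, let $\overline h:=(x,\gamma+\mathbf 1)$, where $\mathbf 1$ is the all-ones vector.

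Let $V$ be a finite set that is partitioned into {\it classes} $V_j$, $j\in J$. If $w\in V_{(a,g)}$, we write $a(w):=a$ and $g(w):=g$. The set $V_a:=\{w\in V:a(w)=a\}$ is called a {\it column}. For $R\subseteq V$, the {\it profile} of $R$ is the vector $(|R\cap V_j|\bmod 2)_{j\in J}$, and we define
\[
\sigma(R):=\sum_{w\in R}a(w)\in A.
\]
Note that $\sigma(R)$ depends only on the profile of $R$.

Suppose $\sigma(T)=z\neq0$. Then $T$ splits the columns into the pairs $\{b,b+z\}$, and
\begin{equation}\label{eq:partner}
\sigma(T-w)=b+z\neq b\qquad\text{for all }w\in T\cap V_b.
\end{equation}
So although a set $R=T-w$ does not reveal the column of $w$, it does reveal the partner of that column.

\begin{proposition}\label{prop:slots}
One can assign to each $R\subseteq V$ a slot $h(R)$, and an element $\tau(R,b)\in G$ for each $b\in A\setminus\{\sigma(R)\}$, both depending on $R$ only through its profile, so that the following hold whenever $\sigma(T)\neq0$, $w,w'\in T$ and $R=T-w$:
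\begin{enumerate}
\item\label{item:same} If $h(T-w')=h(R)$, then $w$ and $w'$ lie in the same class.
\item\label{item:opposite} If $h(T-w')=\overline{h(R)}$, then $a(w')=\sigma(R)$ and $g(w')=\tau(R,a(w))$.
\end{enumerate}
\end{proposition}

The first coordinate of $h$ will distinguish the pairs of columns. For $a\in A$, let $\chi_a\in\F_2^A$ be the corresponding unit vector, and define $\Phi:\F_2^A\to\F$ by
\[
\Phi(\mathbf e):=\sum_{a\in A}e_ax_a^3+\Big(\sum_{a\in A:\ i_a=0}e_ax_a\Big)^3.
\]
This function comes from the description of the Preparata codes~\cite{Preparata} by Baker, van Lint and Wilson~\cite{BLW}. The following lemma is the calculation behind the partition of a Hamming code into translates of a Preparata code, which goes back to Zaitsev, Zinoviev and Semakov~\cite{ZZS}. We include a proof for completeness.

\begin{lemma}\label{lem:preparata}
Let $\mathbf e\in\F_2^A$ and $z\in A^*$. Then $\Phi(\mathbf e+\chi_b+\chi_{b+z})$ takes distinct values on distinct pairs $\{b,b+z\}$.
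\end{lemma}

\begin{proof}
Since $s$ is odd, cubing is a bijection of $\F$, and the trace $\Tr:\F\to\F_2$ satisfies $\Tr(1)=1$. Put $y:=x_z$ and $\omega:=\sum_{i_a=0}e_ax_a$. Below, a constant means an element of $\F$ that depends only on $\mathbf e$ and $z$.

Suppose $i_z=1$. The pairs are $\{(x,0),(x+y,1)\}$ for $x\in\F$. Up to an additive constant, the value is $x^3+(x+y)^3+(x+\omega)^3$. This differs from $(x+y+\omega)^3$ by a constant, so it is an injective function of $x$.

Suppose $i_z=0$, so that $y\neq0$. The pairs are $\{(x,i),(x+y,i)\}$. Let
\[
Q(x):=x^3+(x+y)^3=y^3\big((x/y)^2+x/y+1\big).
\]
Then $Q(x)=Q(x')$ if and only if $x'\in\{x,x+y\}$, and $\Tr(Q(x)/y^3)=1$ for all $x$. Up to one common additive constant, the value is $Q(x)$ when $i=1$, and $Q(x)+Q(\omega)$ when $i=0$. After division by $y^3$, the former has trace $1$ and the latter has trace $0$. Hence the value determines $i$, and then it determines $\{x,x+y\}$.
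\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:slots}]
For $z\in A^*$, define $\iota_z:G\to\F_2^A$ by
\[
\iota_z(g)_0=g_z,\qquad \iota_z(g)_z=0,\qquad \iota_z(g)_{z'}=g_{z'}\quad\text{for }z'\in A^*\setminus\{z\}.
\]
This is a bijection from $G$ onto the hyperplane $\{\gamma:\gamma_z=0\}$. Fix a linear order $\prec$ on $A$. For $p\in A$, let $\theta_p\in\F_2^A$ be the vector whose $z$-coordinate is $1$ exactly when $p\prec p+z$, and set
\[
\Gamma_p(R):=\theta_p+\sum_{w\in R\setminus V_p}\iota_{p+a(w)}(g(w)).
\]
If $b\neq p$ and $z=p+b$, then $\Gamma_p(R)_z=(\theta_p)_z+\sum_{w\in R\setminus(V_p\cup V_b)}g(w)_z$. The sum is symmetric in $p$ and $b$, so
\begin{equation}\label{eq:halves}
\Gamma_p(R)_z+\Gamma_b(R)_z=1\qquad\text{for every }R\subseteq V.
\end{equation}

Let $\mathbf e(R):=(|R\cap V_a|\bmod2)_{a\in A}$. With $p=\sigma(R)$, define
\[
h(R):=\big(\Phi(\mathbf e(R)+\chi_p),\ \Gamma_p(R)\big).
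\]
For $b\neq p$, let $\tau(R,b)$ be the unique element of $G$ satisfying
\[
\iota_{p+b}(\tau(R,b))=\Gamma_p(R)+\Gamma_b(R)+\mathbf 1,
\]
which exists by \eqref{eq:halves}. Both definitions involve only the profile of $R$.

Now let $z=\sigma(T)\neq0$, $w\in T$, $b=a(w)$ and $p=b+z$. By \eqref{eq:partner},
\begin{equation}\label{eq:slot}
h(T-w)=\big(\Phi(\mathbf e(T)+\chi_b+\chi_p),\ \Gamma_p(T)+\iota_z(g(w))\big).
\end{equation}
In both \ref{item:same} and \ref{item:opposite}, the slots $h(T-w')$ and $h(R)$ have the same first coordinate, so Lemma~\ref{lem:preparata} gives $a(w')\in\{b,p\}$. By \eqref{eq:halves} and \eqref{eq:slot}, their second coordinates agree in position $z$ if $a(w')=b$, and disagree there if $a(w')=p$.

In case \ref{item:same}, we therefore have $a(w')=b$, and \eqref{eq:slot} gives $g(w')=g(w)$. In case \ref{item:opposite}, we have $a(w')=p$ and $\Gamma_b(T)+\iota_z(g(w'))=\Gamma_p(R)+\mathbf 1$. Since $w\in V_b$, we also have $\Gamma_b(T)=\Gamma_b(R)$. Hence $g(w')=\tau(R,b)$.
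\end{proof}

\section{Colorings with few unused colors}\label{sec:coloring}
Fix $\rho\in(0,1)$ for this section. We call $\lambda\in(0,1)$ {\it attainable} if the conclusion of Theorem~\ref{thm:coloring} holds for this $\rho$ and $\lambda$, and for every $\varepsilon\in(0,1)$. Our aim is the following improvement step.

\begin{theorem}\label{thm:step}
If $\lambda$ is attainable and $0<\lambda'<\lambda(2-\lambda)$, then $\lambda'$ is attainable.
\end{theorem}

Let us first describe the strategy. We give each set $R$ a provisional color, consisting of its slot and a value in $\mathbb{Z}/M\mathbb{Z}$. For a typical $T$, the sets $T-w$ occupy about a $\lambda$ fraction of the values in each slot. We then withdraw an $\eta$ fraction of all values. A set that loses its value moves from its slot $h$ to the slot $\overline h$, where it must take a free value.

The difficulty is that $R$ has to make one choice that works for almost all of its extensions $R\cup\{w\}$. We arrange that the occupied values in $\overline h$ depend on $w$ only through its column, so that $R$ faces just $n-1$ constraints. The next proposition then allows all displaced sets to choose consistently. Its proof is deferred to Section~\ref{sec:recolor}.

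A {\it line in direction $i$} in a Cartesian power $Z^k$ is a set obtained by fixing all coordinates except the $i$-th.

\begin{proposition}\label{prop:recolor}
Let $k\geq2$ be an integer, let $\delta,\eta,\xi,\varepsilon\in(0,1)$ satisfy $\eta<(1-\eta)\delta$, and let $M$ be sufficiently large in terms of these parameters. Put $Z:=\mathbb{Z}/M\mathbb{Z}$. Let $E\subseteq Z$ have size $\lfloor\eta M\rfloor$, and let $Y$ be a set of size $\lfloor\xi M\rfloor$ disjoint from $Z$. Let $f_0,f_1,\dots,f_k:Z^k\to Z$ be maps such that $f_j$ is bijective on every line in direction $i$ whenever $i\neq j$, and put $X:=f_0^{-1}(E)$.

If $B_1,\dots,B_k$ are independent uniformly random $\lfloor\delta M\rfloor$-subsets of $Z$, then with probability at least $1-\varepsilon$ there is a map $\psi:X\to(Z\setminus E)\cup Y$ with the following properties:
\begin{enumerate}
\item\label{item:injective} $\psi$ is injective on $X\cap\ell$ for every line $\ell$.
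\item\label{item:avoid} If $\psi(u)\in Z\setminus E$, then $\psi(u)-f_j(u)\in B_j$ for every $j\in[k]$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Let $\varepsilon\in(0,1)$. As $\delta$ increases to $1-\lambda$, the quantity $1/(1+\delta)$ decreases to $1/(2-\lambda)$, which is less than $\lambda/\lambda'$. So we can fix $\delta,\eta,\xi\in(0,1)$ with
\begin{equation}\label{eq:parameters}
\delta<1-\lambda,\qquad \eta<(1-\eta)\delta,\qquad 1-\eta+\xi<\lambda/\lambda'.
\end{equation}
Fix an odd $s$ such that $n=2^{s+1}\geq4/\varepsilon$, and adopt the notation of Section~\ref{sec:slots}. All asymptotic statements refer to $v\to\infty$ with these parameters fixed.

Partition $V$ into $m$ classes $V_j$ whose sizes differ by at most one. Put
\[
M:=\big\lceil\rho\lceil v/m\rceil/\lambda\big\rceil=(1+o(1))\frac{\rho v}{m\lambda},
\]
and fix $Z$, $E$ and $Y$ as in Proposition~\ref{prop:recolor}. Since $\lambda$ is attainable, for each $j\in J$ there is a $Z$-valued coloring $c_j$ of the subsets of $V_j$, such that a $\rho$-random subset of $V_j$ is $c_j$-rainbow with probability at least $1-\varepsilon/(4m)$.

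Call $T\subseteq V$ {\it typical} if $\sigma(T)\neq0$, and each $T\cap V_j$ is $c_j$-rainbow and has at most $(1-\delta)M$ elements. Let $T$ be $\rho$-random. The parities of the numbers $|T\cap V_a|$ are independent, and each is even with probability $\frac12(1+(1-2\rho)^{|V_a|})=\frac12+o(1)$. Hence $\sigma(T)=0$ with probability $1/n+o(1)$. Also, $|T\cap V_j|/M$ converges in probability to $\lambda<1-\delta$. For large $v$, we conclude that
\begin{equation}\label{eq:typical}
\Pr(T\text{ is not typical})\leq\frac1n+\frac\varepsilon4+o(1)\leq\frac{3\varepsilon}4.
\end{equation}

\smallskip
{\it Step 1: Provisional values.}
For every ordered pair $(p,q)$ of distinct elements of $A$, choose a uniformly random permutation $\pi_{p,q}$ of $Z$, all choices being independent. For $R\subseteq V$ and $q\in A$, define
\[
U_q(R):=\sum_{g\in G}c_{(q,g)}\big(R\cap V_{(q,g)}\big)\in Z,
\]
which depends only on $R\cap V_q$. With $p=\sigma(R)$, the {\it value} of $R$ is
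\[
\nu(R):=\sum_{q\neq p}\pi_{p,q}(U_q(R))\in Z.
\]
We say $R$ is {\it displaced} if $\nu(R)\in E$.

\smallskip
{\it Step 2: New values for displaced sets.}
The {\it context} of $R$ is the pair consisting of the profile of $R$ and the set $R\cap V_p$, where $p=\sigma(R)$. The context determines $p$. For each $b\neq p$, it also determines the set
\[
S_b:=\big\{U_p(R-w'):\ w'\in R\cap V_{(p,\tau(R,b))}\big\}\subseteq Z.
\]
Call the context {\it small} if $R$ meets every class in the column $V_p$ in at most $(1-\delta)M$ elements. In that case $|S_b|\leq(1-\delta)M$. For every small context and every $b\neq p$, fix a set $B_b^\circ\subseteq Z\setminus S_b$ of size $\lfloor\delta M\rfloor$, without reference to the permutations.

Consider one small context. Let $k:=n-1$, and index the coordinates of $Z^k$ by $A\setminus\{p\}$. For $u\in Z^k$ and $b\in A\setminus\{p\}$, set
\[
f_*(u):=\sum_{q\neq p}\pi_{p,q}(u_q),\qquad
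f_b(u):=\sum_{q\notin\{p,b\}}\pi_{b,q}(u_q),\qquad
B_b:=\pi_{b,p}(B_b^\circ).
\]
These maps satisfy the hypothesis of Proposition~\ref{prop:recolor}, with $f_*$ in the role of the map $f_0$ there. They involve only permutations whose second index differs from $p$. Conditioned on those permutations, the sets $B_b$ are independent uniformly random $\lfloor\delta M\rfloor$-subsets of $Z$. So for large $v$, a map $\psi$ as in Proposition~\ref{prop:recolor} exists with probability at least $1-\varepsilon/(4m)$.

When such a map exists, we call the context {\it usable} and fix one such $\psi$ for it. For every other context, small or not, we let $\psi$ be a constant map with value in $Y$.

\smallskip
{\it Step 3: The coloring.}
Write $u(R):=(U_q(R))_{q\neq\sigma(R)}$, so that $\nu(R)=f_*(u(R))$. Define
\[
c(R):=
\begin{cases}
\big(h(R),\ \nu(R)\big)&\text{if $R$ is not displaced},\\[2pt]
\big(\overline{h(R)},\ \psi(u(R))\big)&\text{if $R$ is displaced},
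\end{cases}
\]
where $\psi$ is the map attached to the context of $R$. All colors lie in $\Sigma\times((Z\setminus E)\cup Y)$. Since $|\Sigma|=m$, their number is at most $(1-\eta+\xi+o(1))\rho v/\lambda$. By \eqref{eq:parameters}, this is at most $\rho v/\lambda'$ for large $v$.

\smallskip
{\it Step 4: The rainbow property.}
Let $T$ be typical, and suppose for a moment that $w\neq w'$ are elements of $T$ in the same class, say in the column $V_b$. Then $T-w$ and $T-w'$ have the same profile, and by \eqref{eq:partner} they have the same context. Since each $T\cap V_j$ is $c_j$-rainbow,
\begin{equation}\label{eq:line}
u(T-w)\text{ and }u(T-w')\text{ differ in coordinate $b$ and in no other coordinate.}
\end{equation}

We claim that if the contexts of all the sets $T-w$ are usable, then $T$ is $c$-rainbow. Suppose instead that $c(T-w)=c(T-w')$ for some distinct $w,w'\in T$.

If neither set is displaced, then $w$ and $w'$ lie in the same class by Proposition~\ref{prop:slots}\ref{item:same}. Now \eqref{eq:line} gives $\nu(T-w)\neq\nu(T-w')$, a contradiction.

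If both sets are displaced, then $w$ and $w'$ again lie in the same class. The two sets use the same map $\psi$, and \eqref{eq:line} contradicts Proposition~\ref{prop:recolor}\ref{item:injective}.

In the remaining case, we may assume that $R:=T-w$ is displaced and $T-w'$ is not. Put $b:=a(w)$ and $p:=\sigma(R)$, and use the notation of Step 2 for the context of $R$. Equality of the colors means that
\[
h(T-w')=\overline{h(R)}\qquad\text{and}\qquad \psi(u(R))=\nu(T-w')\in Z\setminus E.
\]
By Proposition~\ref{prop:slots}\ref{item:opposite}, we have $w'\in R\cap V_{(p,\tau(R,b))}$. In particular, $\sigma(T-w')=b$ by \eqref{eq:partner}. The set $T-w'$ agrees with $R-w'$ on $V_p$, and it agrees with $R$ on every column other than $V_p$ and $V_b$. Therefore
\[
\nu(T-w')=\pi_{b,p}\big(U_p(R-w')\big)+f_b(u(R)).
\]
So $\psi(u(R))-f_b(u(R))$ lies in $\pi_{b,p}(S_b)$, which is disjoint from $B_b$. This contradicts Proposition~\ref{prop:recolor}\ref{item:avoid}, and the claim is proved.

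For a fixed typical $T$, the sets $T-w$ have at most $m$ different contexts, all of which are small. By Step 2, these are all usable with probability at least $1-\varepsilon/4$ over the permutations. Together with \eqref{eq:typical}, this shows that a $\rho$-random set, chosen independently of the permutations, is $c$-rainbow with probability at least $1-\varepsilon$. The same bound then holds for some fixed choice of the permutations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coloring}]
The sum coloring from Section~\ref{sec:intro} uses $v$ colors and makes every set rainbow, so $\rho$ is attainable. Let $\lambda^*\in[\rho,1]$ be the supremum of the attainable numbers. Theorem~\ref{thm:step} gives $\lambda^*\geq\lambda^*(2-\lambda^*)$, whence $\lambda^*=1$. Any positive number below an attainable number is attainable, so every $\lambda\in(0,1)$ is attainable.
\end{proof}

\section{Proof of Proposition \ref{prop:recolor}}\label{sec:recolor}
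Proposition~\ref{prop:recolor} is a list edge-coloring statement of the kind studied by Kahn~\cite{Kahn}. We use the standard translation of such a problem into a matching problem, followed by a theorem of Ehard, Glock and Joos. The version below is the special case of \cite[Thm.~1.2]{EGJ} in which the codegree exponent is $1/2$ and the weights take the values $0$ and $1$.

\begin{theorem}[Ehard--Glock--Joos]\label{thm:EGJ}
For every integer $r\geq2$ there are $\alpha>0$ and $\Delta_0$ such that the following holds for all $\Delta\geq\Delta_0$. Let $\cH$ be an $r$-uniform hypergraph with at most $\exp(\Delta^{\alpha^2})$ edges, in which every vertex lies in at most $\Delta$ edges and every two vertices lie in at most $\Delta^{1/2}$ common edges. Let $\mathcal W$ be a collection of at most $\exp(\Delta^{\alpha^2})$ sets of edges, each of size at least $\Delta^{3/2}$. Then $\cH$ has a matching $\mathcal M$ such that $|\mathcal M\cap W|\geq(1-\Delta^{-\alpha})|W|/\Delta$ for every $W\in\mathcal W$.
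\end{theorem}

For the rest of this section we use the notation of Proposition~\ref{prop:recolor}. Asymptotic statements refer to $M\to\infty$, and they are uniform in $E$ and $f_0,\dots,f_k$. For $u\in X$, define the list
\[
L(u):=\{x\in Z\setminus E:\ x-f_j(u)\in B_j\text{ for all }j\in[k]\}.
\]

\begin{lemma}\label{lem:lists}
With probability $1-o(1)$, both of the following hold:
\begin{enumerate}
\item\label{item:listsize} $|L(u)|=(1-\eta)\delta^kM+O(M^{2/3})$ for every $u\in X$.
\item\label{item:colordegree} For every line $\ell$ and every $x\in Z\setminus E$, at most $\eta\delta^{k-1}M+O(M^{2/3})$ points $u\in X\cap\ell$ satisfy $x\in L(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a fixed subset of an $M$-set, and let $B$ be a uniformly random $\lfloor\delta M\rfloor$-subset of the same $M$-set. The mean of $|P\cap B|$ is within $1$ of $\delta|P|$. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, $|P\cap B|$ differs from its mean by more than $M^{2/3}$ with probability at most $2\exp(-2M^{1/3})$. Applying this repeatedly, we see that the intersection of $P$ with $l\leq k$ independent such subsets has size $\delta^l|P|+O(M^{2/3})$, except with probability at most $2k\exp(-2M^{1/3})$.

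For \ref{item:listsize}, apply this to $P=Z\setminus E$ and the $k$ sets $B_j+f_j(u)$.

For \ref{item:colordegree}, suppose $\ell$ has direction $i$, and take $P=X\cap\ell$. This set has size $\lfloor\eta M\rfloor$, because $f_0$ is bijective on $\ell$. The maps $f_j$ with $j\in[k]\setminus\{i\}$ are also bijective on $\ell$, so the corresponding $k-1$ sets $\{u\in\ell:x-f_j(u)\in B_j\}$ are independent uniformly random $\lfloor\delta M\rfloor$-subsets of $\ell$. Their intersection with $P$ contains every $u\in X\cap\ell$ with $x\in L(u)$.

There are at most $(k+1)M^k$ events to control, so a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:recolor}]
Assume that the conclusions of Lemma~\ref{lem:lists} hold. Form a $(k+1)$-uniform hypergraph $\cH$ whose vertices are the points of $X$, together with the pairs $(\ell,x)$ where $\ell$ is a line and $x\in Z\setminus E$. For each $u\in X$ and $x\in L(u)$, include the edge
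\[
e(u,x):=\{u\}\cup\{(\ell,x):\ell\text{ is a line through }u\}.
\]
Two distinct lines share at most one point, so any two vertices of $\cH$ lie in at most one edge.

Put $\Delta:=(1-\eta)\delta^kM+M^{3/4}$. Since $\eta<(1-\eta)\delta$, Lemma~\ref{lem:lists} shows that every vertex has degree at most $\Delta$ for large $M$, and that every $u\in X$ has degree $(1-o(1))\Delta$. For a line $\ell$, let $W_\ell$ be the set of edges $e(u,x)$ with $u\in\ell$. Then
\[
|W_\ell|=(1-o(1))\,\Delta\,|X\cap\ell|=\Theta(M^2),
\]
which exceeds $\Delta^{3/2}$. The numbers of edges and of lines are polynomial in $M$. Thus Theorem~\ref{thm:EGJ} provides a matching $\mathcal M$ that covers all but $o(M)$ points of $X\cap\ell$, for every line $\ell$ at once.

Set $\psi(u):=x$ whenever $e(u,x)\in\mathcal M$. Two covered points on a common line get different values, since $\mathcal M$ is a matching, and property \ref{item:avoid} holds by the definition of $L(u)$. Each uncovered point of $X$ shares a line with only $o(M)$ other uncovered points of $X$. As $|Y|=\lfloor\xi M\rfloor$, for large $M$ we can assign values in $Y$ to the uncovered points greedily, so that any two on a common line get different values. The resulting map $\psi$ has both required properties.
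\end{proof}

\section{Further remarks}\label{sec:remarks}
\subsection{Generically induced multijoints}
Yu and Zhao~\cite{YZ} proved that $d$ families of lines in $d$-dimensional space, of sizes $L_1,\dots,L_d$, form at most $(d!\,L_1\cdots L_d)^{1/(d-1)}$ multijoints. They call a configuration {\it generically induced} if its lines and points are intersections of hyperplanes in general position. Over an infinite field, an edge-colored hypergraph $H$ gives such a configuration, with one hyperplane for each vertex, one line for each edge, and one multijoint for each rainbow clique. Theorem~\ref{thm:main} therefore shows that the optimal constant for generically induced configurations is $(1+o(1))d/e$, even if no line may belong to two of the families.

\subsection{The exceptional sets}
Theorem~\ref{thm:coloring} fails for $\varepsilon=0$ when $\lambda>\rho$. The same is true for a single level of the Boolean lattice when $\rho$ is small. Indeed, if every $k$-subset of $[v]$ is $c$-rainbow, then the $v-k+2$ sets of size $k-1$ that contain a given $(k-2)$-set all have different colors. For $k\approx\rho v$ this requires about $(1-\rho)v$ colors, compared with $(1+o(1))\rho v$ once a vanishing fraction of the sets is discarded.

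\subsection{The error term}
We have not determined $\kappa_d$ for any individual $d\geq4$. Our argument also gives no useful rate in Theorem~\ref{thm:main}, because each application of Theorem~\ref{thm:step} needs the previous coloring with an exponentially smaller failure probability. It would be interesting to know the true order of $\log(d!/\kappa_d)$, and in particular whether $\kappa_d\geq d!/d^{C}$ for some absolute constant $C$.

\end{document}
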